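\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\fx}{\mathrm{f}_X}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\pen}{\mathrm{pen}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Exact oracle inequalities for pointwise estimation of a conditional density}
\vspace{.5cm}

\begin{quotation}
\noindent{\it Abstract:}
We estimate the conditional density of $Y$ given $X=x$ at a fixed point $x$, with $\L_2$ loss in the response. Bertin, Lacour and Rivoirard took as a benchmark the risk of the best kernel estimator that knows the density $\fx$ of $X$. They reached it up to a constant factor, a supremum of the bias around $x$, and the error of an estimator of $\fx$. We construct an estimator whose risk is at most the benchmark itself, with leading constant exactly one, plus a remainder. The density $\fx$ is unknown and is only assumed to be bounded from below near $x$. On anisotropic H\"older balls the remainder is the adaptive pointwise rate of a scalar regression, which is negligible compared with the minimax rate. We prove that it can be neither removed nor reduced. We also obtain adaptive minimax rates for every size of the support of $Y$. Without compact support, the rate exponent is $\bar\alpha/(2\bar\alpha+2)$ instead of $\bar\alpha/(2\bar\alpha+1)$.
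\end{quotation}

\section{Introduction}
\subsection{Motivation}
Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ with values in $\R^{d_1}\times\R^{d_2}$, and let $d=d_1+d_2$. We write $\fx$ for the density of $X$ and $f_t=f(t,\cdot)$ for the density of $Y$ given $X=t$. In some applications a single value $x$ of the covariate matters. The standard example is approximate Bayesian computation, where $f_x$ is the posterior density at the observed data. A natural risk is then
\[
R_x(\hat f,q)=\big(\E\|\hat f-f_x\|^q\big)^{1/q},
\]
where $\|\cdot\|$ is the norm of $\L_2(\R^{d_2})$.

Bertin, Lacour and Rivoirard \cite{BLR} studied this risk for the kernel estimators
\begin{equation}\label{fh}
\hat f_h(y)=\frac1n\sum_{i=1}^n\frac{K_h(x-X_i,y-Y_i)}{\fx(X_i)},
\end{equation}
which require the knowledge of $\fx$. They set the goal of matching $\min_hR_x(\hat f_h,2)$ by a data-driven rule. Suppose that $\fx$ is bounded, and at least $\delta>0$, on a neighborhood $V$ of $x$. Using the method of Goldenshluger and Lepski \cite{GL} and an auxiliary estimator $\hat{\mathrm f}_X$, their Theorem~2 gives
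\begin{align}\label{old}
R_x(\hat f,q)\le{}&C_1\min_h\Big\{\sup_{t\in V}\|(K_h*f)(t,\cdot)-f_t\|+\frac1{\sqrt{n\delta\prod_ih_i}}\Big\}\nonumber\\
&+\frac{C_2}{\delta}\Big(\E\sup_V|\hat{\mathrm f}_X-\fx|^q\Big)^{1/q}+\frac{C_3}{\sqrt n}.
\end{align}
This differs from the benchmark in four ways. There is a constant factor, which is at least $3$ in the trajectorial version. The bias at $x$ is replaced by its supremum over $V$. The variance is replaced by a bound involving $\delta$. Finally, the error in estimating $\fx$ dominates when $\fx$ is rough. The projection estimator of \cite{BLR} avoids this last term, but its leading constant grows with $\sup_V\fx/\delta$.

Most other work on conditional densities integrates the loss over the covariate; see \cite{Efr,Sart,LNB,BFR}. Nguyen, Lacour and Rivoirard \cite{NLR} use the estimators \eqref{fh}, again with an estimate of $\fx$, and adapt to sparsity for a loss that is pointwise in both variables. Leading constants tending to one are classical for global losses \cite{HM,LMR}. For selection among fixed functions, Goldenshluger \cite{Gol} obtained the constant one in white noise, and Juditsky and Nemirovski \cite{JN} treated indirect observations. Bellec \cite{Bel} obtained the constant one for affine estimators computed on the same Gaussian sample. In the present problem there is no unbiased estimate of the risk, since no observation is made at $x$. To our knowledge, \eqref{old} has not been improved.

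\subsection{Our strategy and our contributions}
Our main result, Theorem~\ref{thm:main}, provides an estimator that uses neither $\fx$ nor $\delta$ and satisfies
\begin{equation}\label{new}
R_x(\hat f,2)\le\min_hR_x(\hat f_h,2)+C\Delta_n(f).
\end{equation}
The estimators on the right use the whole sample and the true $\fx$. No upper bound or smoothness is required of $\fx$. The remainder $\Delta_n(f)$ involves only the regularity of $t\mapsto f_t$. On anisotropic H\"older balls with compactly supported responses it is of order $(\log n/(n\delta))^{a/(2a+1)}$, where $a$ is the smoothness index of the covariate directions alone. This is polynomially smaller than the minimax rate.

One would like \eqref{new} to hold without any remainder. Theorem~\ref{thm:low} shows that this is false, even with a large leading constant. It also shows that our remainder has the optimal order, including the logarithm for adaptive procedures.

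Theorems~\ref{thm:minimaxlow} and \ref{thm:rate} then give the minimax rate with its exact dependence on $\delta$, on the H\"older radii and on the volume of the support of $Y$. They remove the smoothness condition on $\fx$ in \cite[Corollary~1]{BLR}. They also show that the rate changes when the compact support assumption of \cite{BLR} is dropped, as it does in density estimation \cite{JLL}.

The method rests on the following observation. To compare two candidates in $\L_2$, it is enough to know the scalar product of $f_x$ with their difference. This is the value at $x$ of a scalar regression function, which is easier to estimate than $f_x$. Since kernel estimators are averages, these scalar products can be estimated across the two halves of the sample, so no observation is lost to validation.

The exact constant is proved for $q=2$; for larger $q$ our bounds hold up to a constant factor. The optimal logarithm requires a known bound on $f$. Our constants are large, and we make no claim about numerical performance.

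\subsection{Overview and notations}
Section~\ref{sec:method} describes the selection rule and Section~\ref{sec:ass} states the assumptions. Oracle inequalities are given in Section~\ref{sec:kernel} and minimax rates in Section~\ref{sec:rates}. Proofs are in Section~\ref{sec:proofs} and in the Appendix. Results of \cite{BLR} are numbered as in the arXiv version.

We assume that $4$ divides $n$ and cut the sample into four folds of equal size. We fix an integer $r\ge0$, real numbers $\gamma\in(0,1]$ and $q\ge2$, and a cube $V=x+[-\varrho,\varrho)^{d_1}$ of volume $|V|$, with $0<\varrho\le1$. The kernel is $K(u)=\prod_{i\le d}K_0(u_i)$, where $K_0$ is bounded, supported in $[-1,1]$, has integral one, and has vanishing moments of orders $1,\dots,r$. We write
\[
K_h(x-t,y)=\kappa_h(t)k_h(y),\qquad h_X=\prod_{i\le d_1}h_i,\qquad h_Y=\prod_{i>d_1}h_i,
\]
where $\kappa_h$ and $k_h$ have integral one. We set $A=\int|\kappa_h|=\|K_0\|_1^{d_1}$.

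For $j\in\{0,1,\dots\}^{d_1}$, let $|j|=\sum_ij_i$, and cut the $i$th side of $V$ into $2^{j_i}$ equal half-open intervals. Let $\cS_j$ be the space of functions on $V$ that are polynomials of degree at most $r$ in each variable on each cell. We set
\[
E_j(f)=\inf_P\ \sup_{t\in V}\|f_t-P_t\|,
\]
where $P$ ranges over finite sums $P_t=\sum_b\phi_b(t)c_b$ with $\phi_b\in\cS_j$ and $c_b\in\L_2(\R^{d_2})$.

The scalar product of $\L_2(\R^{d_2})$ is $\langle\cdot,\cdot\rangle$. The usual norms of a vector $w$ are $|w|_1$ and $|w|_2$. The total variation of a measure $\nu$ is $|\nu|$, and $\iota_t$ is the Dirac mass at $t$. Unless stated otherwise, $c$, $C$ and $n_0$ are positive constants depending only on $r,\gamma,q,d$ and $K_0$.

\section{Methodology}\label{sec:method}
The procedure has two tuning parameters $F\ge1$ and $z\ge1$, specified later. It also uses the constants
\[
D=(r+1)^{2d_1},\qquad \Lambda=(19D^3)^{\lceil2/\gamma\rceil+1}.
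\]
Let $\cJ_0=\{j:2^{|j|}\le n\}$. A vector $w$ indexed by a fold is said to \emph{represent} a signed measure $\nu$ on a space $\cS$ of functions if $w_i=0$ whenever $X_i\notin V$ and
\[
\sum_iw_iP(X_i)=\int P\,d\nu\qquad\text{for all }P\in\cS.
\]

\subsection{Estimating a scalar product}\label{sec:scalar}
Fix a fold and a unit vector $u\in\L_2(\R^{d_2})$. We estimate $\langle f_x,u\rangle$, which is the regression function of $u(Y)$ at $x$.

For $j,j'\in\cJ_0$, let $w^{jj'}$ minimize $|w|_2$ among the vectors that represent $\iota_x$ on $\cS_j+\cS_{j'}$ and satisfy $|w|_1\le\Lambda$. If there is no such vector, set $|w^{jj'}|_2=\infty$. Define
\[
\sigma_j=3\sqrt{Fz}\,\max\big\{|w^{j'j''}|_2:\ |j'|,|j''|\le|j|\big\},
\]
and keep only the indices with $\sigma_j<\infty$. With $[s]_\lambda=\max(-\lambda,\min(s,\lambda))$, let
\[
T_{jj'}=\sum_i\big[w^{jj'}_iu(Y_i)\big]_{\lambda},\qquad\text{where }\lambda=|w^{jj'}|_2\sqrt{F/z}.
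\]
Let $(\hat\jmath,\hat\theta(u))$ minimize
\[
\Gamma(j,\theta)=\sigma_j+\max_{j'}\big\{|T_{jj'}-\theta|-\sigma_{j'}\big\}_+ .
\]
If no index is kept, set $\hat\theta(u)=0$. For general $v$, set $\hat\theta(v)=\|v\|\hat\theta(v/\|v\|)$, with $\hat\theta(0)=0$. We write $\hat\theta^k$ for the estimator computed on fold $k$.

\subsection{The selection rule}\label{sec:select}
Let $g_1,\dots,g_M$ be arbitrary estimators of $f_x$ based on $n/4$ observations, with $\E\|g_m\|^2<\infty$. Let $g_m^k$ be the value of $g_m$ on fold $k$, and set
\[
g_m^+=\frac{g_m^1+g_m^2}2,\qquad g_m^-=\frac{g_m^3+g_m^4}2,\qquad\bar g_m=\frac{g_m^++g_m^-}2 .
\]
We select among the full-sample averages $\bar g_m$.

First we build two rough reference estimators. Let $\mathcal U$ be the set of normalized nonzero differences $g^1_m-g^1_{m'}$. Let $c^+$ be an element of $\{g_1^1,\dots,g_M^1\}$ minimizing
\[
g\longmapsto\max_{u\in\mathcal U}|\hat\theta^2(u)-\langle g,u\rangle|.
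\]
Define $c^-$ in the same way from folds $3$ and $4$. Then set
\begin{align*}
\pen(m)&=\Big\{\tfrac18\|g_m^+-g_m^-\|^2-\|\bar g_m-c^+\|^2-\|\bar g_m-c^-\|^2\Big\}_+,\\
\mathrm{crit}(m)&=\|\bar g_m\|^2-\hat\theta^4(g_m^+-c^+)-\hat\theta^2(g_m^--c^-)+\pen(m).
\end{align*}
Let $\hat m$ minimize $\mathrm{crit}$. The final estimator $\hat f$ is the projection of $\bar g_{\hat m}$ onto the ball $\{\|g\|\le\sqrt F\}$.

\subsection{Discussion}
Each $\hat\theta^k$ is applied to a direction that is independent of fold $k$. Up to a term that does not depend on $m$, the criterion therefore estimates $\|\bar g_m-f_x\|^2+\pen(m)$. Its error grows with $\|g^+_m-g^-_m\|$, and the penalty controls this quantity. The penalty costs little: its expectation is bounded by the variance of $g_m$ in a single direction, rather than by the total variance.

Several ingredients are borrowed. Projections of a conditional density are treated as regressions in \cite{IL}. Optimized weights go back to \cite{SY}, and truncation for sub-Gaussian deviations is in the spirit of \cite{Cat}. The rule of Section~\ref{sec:scalar} is a variant of the pairwise comparisons of \cite{KLP,GL}. Here weights that are exact on $\cS_j+\cS_{j'}$ replace the convolution of two kernels, which is unavailable when $\fx$ is unknown. The references $c^\pm$ are minimum distance estimators as in \cite{DL,Gol}. Exchanging the roles of two half-samples is the cross-fitting device of \cite{Sch}.

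\section{Assumptions}\label{sec:ass}
The oracle inequalities use only two assumptions, which keep their labels from \cite{BLR}.
\begin{itemize}
\item[$(H_1)$] $f\le F$ on $V\times\R^{d_2}$.
\item[$(H_3)$] $\fx\ge\delta$ on $V$, for some unknown $\delta>0$.
\end{itemize}
Under $(H_1)$, we have $\|f_t\|\le\sqrt F$ for $t\in V$. The expected number of observations in a cell of $\cS_j$ is at least $N_j=n\delta|V|2^{-|j|}$. Set
\[
\cJ=\big\{j:\ N_j\ge\max(\log^3n,\,2^{\gamma|j|})\big\},\qquad
\Delta_n(f)=\min_{j\in\cJ}\Big\{E_j(f)+\sqrt{Fz/N_j}\Big\},
\]
with $\min\emptyset=\infty$. Since $\delta|V|\le1$, we have $\cJ\subset\cJ_0$ and $\Delta_n(f)\ge\sqrt{F/n}$.

For rates we use the H\"older balls $\cH_d(\alpha,L)$ of \cite{BLR}. Let $\lfloor\alpha_i\rfloor$ be the largest integer smaller than $\alpha_i$. A function belongs to $\cH_d(\alpha,L)$ if, for each $i$, its derivatives of orders $0,\dots,\lfloor\alpha_i\rfloor$ in the $i$th variable are bounded by $L_i$, and the last one is H\"older in that variable with exponent $\alpha_i-\lfloor\alpha_i\rfloor$ and constant $L_i$. Set
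\[
\frac1{\bar\alpha}=\sum_{i\le d}\frac1{\alpha_i},\qquad\frac1a=\sum_{i\le d_1}\frac1{\alpha_i},\qquad
L_*=\prod_{i\le d}L_i^{1/\alpha_i},\qquad L_X=\prod_{i\le d_1}L_i^{1/\alpha_i}.
\]
Note that $a>\bar\alpha$. We always assume that $\max_i\alpha_i\le r+1$ and $a\ge\gamma$. Any compact range of smoothness is covered by a suitable choice of $r$ and $\gamma$.

For $S\in[1,\infty]$, let $\cF(\alpha,L,S)$ be the set of conditional densities in $\cH_d(\alpha,L)$ that are bounded by $F$ and vanish for $y\notin[0,S^{1/d_2}]^{d_2}$. When $S=\infty$, no support condition is imposed.

For lower bounds, fix a $C^\infty$ density $\varphi$ supported in $[0,1]^{d_2}$, with $\varphi\ge1$ on $[1/4,3/4]^{d_2}$. Put $\varphi_S(y)=S^{-1}\varphi(S^{-1/d_2}y)$. Choose $S_0=S_0(\alpha,L)\ge1$ such that $\varphi_S\le1/2$ and $\varphi_S\in\cH_d(\alpha,L/2)$ for all $S\ge S_0$.

\section{Kernel rules}\label{sec:kernel}
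Let
\begin{align*}
\cH_0&=\big\{h:\ 1/h_i\in\{1,\dots,n\}\text{ for }i\le d,\ \ h_i\le\varrho\text{ for }i\le d_1\big\},\\
\cH_n&=\big\{h\in\cH_0:\ n\delta h_X\ge\log^2n\big\}.
\end{align*}
The mean of $\hat f_h$ is $f^h=(K_h*f)(x,\cdot)$, and a direct computation gives
\begin{equation}\label{bench}
R_x^2(\hat f_h,2)=b_h^2+v_h-\frac{\|f^h\|^2}n,\qquad
b_h=\|f^h-f_x\|,\quad v_h=\frac{\|k_h\|^2}n\int\frac{\kappa_h^2}{\fx}.
\end{equation}
We denote the benchmark by $O_n(f)=\min_{h\in\cH_n}R_x(\hat f_h,2)$.

\subsection{Lower bound for the remainder}
Define
\[
\rho_n=\Big(\frac{L_X\log n}{n\delta}\Big)^{\frac a{2a+1}},\qquad b_0=\frac{r+1}{2r+2+d_2}.
\]

\begin{theorem}\label{thm:low}
Fix $V$, a design with $\delta\le\fx\le2\delta$ on $V$, and $S\in[S_0,\infty)$. Assume that $ad_2<r+1$, and let $a/(2a+1)<b<b_0$. For $n$ large enough, there exist $f^{(0)},f^{(1)}\in\cF(\alpha,L,S)$, depending on $n$, with the following properties.
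\begin{enumerate}
\item Both $O_n(f^{(0)})$ and $O_n(f^{(1)})$ are $O(n^{-b_0})$.
\item Every derivative of $f^{(0)}$ is bounded uniformly in $n$.
\item Every estimator $T$, even one that knows $\fx$, satisfies
\[
R_x(T,2)\ge n^{-b}\ \text{ under }f^{(0)}\qquad\text{or}\qquad R_x(T,2)\ge c\rho_n\ \text{ under }f^{(1)}.
\]
\end{enumerate}
Here $c>0$ depends only on $\alpha,d,b$ and $S$.
\end{theorem}

The condition $ad_2<r+1$ asks that the order of the kernel be large enough. Suppose that an estimator satisfies $R_x(T,2)\le C_0O_n(f)+\rho_n'$ on $\cF(\alpha,L,S)$, with any constant $C_0$. By properties 1 and 3, $\rho_n'\ge n^{-b}/2$ for every $b>a/(2a+1)$ and large $n$. In particular, there is no oracle inequality without remainder.

Suppose moreover that the same inequality holds with a polynomially smaller remainder on smoother balls, as it does for our estimator. By property 2, such a ball contains $f^{(0)}$ if its radii are large enough. Then $\rho_n'\ge c\rho_n/2$, so the logarithm is necessary for adaptation.

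\subsection{Kernel estimator}\label{sec:cand}
We apply Section~\ref{sec:select} to candidates indexed by $m=(h,j)\in\cH_0\times\cJ_0$. On a given fold, let $w$ minimize $|w|_2$ among the vectors that represent $\kappa_h(t)\,dt$ on $\cS_j$ and satisfy $|w|_1\le5\Lambda A$. If there is no such vector, let $w=0$. Set
\begin{equation}\label{cand}
g_{h,j}=\sum_iw_i\,k_h(\cdot-Y_i).
\end{equation}
These weights replace the unknown weights $\kappa_h(X_i)/\fx(X_i)$, suitably normalized. For $n\ge n_0$ we have $|\cJ_0|\le n$, so there are $M\le n^{d+1}$ candidates.

\subsection{Oracle inequalities}
The first result holds for arbitrary candidates. Let $\tau_m^2=\sup_{\|u\|=1}\mathrm{Var}\langle g_m^1,u\rangle$.

\begin{theorem}\label{thm:general}
Assume $(H_1)$ and $(H_3)$, and let $n\ge n_0$ and $z\ge\log(8M^2n^{q+2})$. The estimator of Section~\ref{sec:select} satisfies
\begin{align}
R_x(\hat f,2)&\le\min_m\big\{R_x(\bar g_m,2)+\tau_m/2\big\}+C\Delta_n(f),\label{gen2}\\
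R_x(\hat f,q)&\le C\min_mR_x(g_m^1,q)+C\Delta_n(f).\label{genq}
\end{align}
\end{theorem}

For the candidates \eqref{cand}, this leads to our main result.

\begin{theorem}\label{thm:main}
Assume $(H_1)$ and $(H_3)$, and let $n\ge n_0$ and $z\ge(2d+q+5)\log n$. The estimator of Section~\ref{sec:cand} satisfies
\begin{align}
R_x(\hat f,2)&\le\min_{h\in\cH_n}R_x(\hat f_h,2)+C\Delta_n(f),\label{main2}\\
R_x(\hat f,q)&\le C\min_{h\in\cH_n}\Big\{b_h+\frac1{\sqrt{n\delta h_Xh_Y}}\Big\}+C\Delta_n(f).\label{mainq}
\end{align}
The constants $C$ and $n_0$ do not depend on $f,\fx,\delta,F,z$ or $V$.
\end{theorem}

The remainder has the form of a bias plus a standard deviation. Unlike the bound in \eqref{old}, its variance term has no factor $1/h_Y$, and its bias term requires no smoothness in $y$.

If no bound on $f$ is known, one can take $F=\sqrt{\log n}$ and $z=(\log n)^{3/2}$. For large $n$, the theorem then covers every bounded $f$ and every $q$ with a single estimator. The factor $Fz$ in the remainder becomes $\log^2n$.

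\begin{cor}\label{cor}
Fix $V,\delta,F$ and $S<\infty$, assume $(H_3)$, and take $z=(2d+q+5)\log n$. For $n$ large enough and all $f\in\cF(\alpha,L,S)$,
\[
R_x(\hat f,2)\le O_n(f)+C\sqrt{F+S}\,\rho_n .
\]
\end{cor}

This matches Theorem~\ref{thm:low}. Since $a>\bar\alpha$, the remainder is $o(n^{-\bar\alpha/(2\bar\alpha+1)})$. Thus $R_x(\hat f,2)\le(1+o(1))O_n(f)$ whenever $O_n(f)/\rho_n\to\infty$, and in particular whenever the benchmark is of the minimax order.

\section{Rates of convergence}\label{sec:rates}
In this section $\alpha$, $L$ and $\delta$ are fixed. The parameters $S$ and $\varrho\ge1/\log n$ may depend on $n$. Define
\[
\psi_n=\min\Big\{S^{\frac1{4\bar\alpha+2}}\Big(\frac{L_*}{n\delta}\Big)^{\frac{\bar\alpha}{2\bar\alpha+1}},\ \Big(\frac{L_*}{n\delta}\Big)^{\frac{\bar\alpha}{2\bar\alpha+2}}\Big\}.
\]

\subsection{Lower bound}
\begin{theorem}\label{thm:minimaxlow}
Assume that $\delta\le\fx\le2\delta$ on $V$ and $S\in[S_0,\infty]$. For $n$ large enough,
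\[
\inf_T\sup_{f\in\cF(\alpha,L,S)}R_x(T,1)\ge c\,\psi_n,
\]
where $c>0$ depends only on $\alpha$ and $d$.
\end{theorem}

For fixed $S<\infty$ this is the rate of \cite[Theorem~4]{BLR}. For $S=\infty$ it is polynomially larger.

\subsection{Upper bound}
\begin{theorem}\label{thm:rate}
Assume $(H_3)$ and $S\in[1,\infty]$. Let $z\ge(2d+q+5)\log n$, with $Fz$ bounded by a power of $\log n$. For $n$ large enough, the estimator of Section~\ref{sec:cand} satisfies
\[
\sup_{f\in\cF(\alpha,L,S)}R_x(\hat f,q)\le C\psi_n .
\]
\end{theorem}

The estimator does not depend on $\alpha,L,S$ or $\delta$, and there is no logarithmic loss. If $\fx$ is merely continuous and positive at $x$, both theorems apply with $\varrho=1/\log n$ and $\delta=2\fx(x)/3$. The effective sample size is then $n\fx(x)$.

\section{Proofs}\label{sec:proofs}
We first state three lemmas, which are proved in the Appendix. We may assume that $\cJ\ne\emptyset$.

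Let $\mu$ be the uniform probability on $V$, and let $\|\cdot\|_{p,\mu}$ be the norm of $\L_p(\mu)$. If $(\phi_b)$ is an orthonormal basis of $\cS_j$ in $\L_2(\mu)$, the bound $1$ on the Legendre polynomials gives
\begin{equation}\label{lev}
\sum_b\phi_b^2\le D2^{|j|}\quad\text{on }V.
\end{equation}
For $\cS=\cS_j+\cS_{j'}$ and a finite signed measure $\nu$ on $V$, let $\Pi\nu$ be the element of $\cS$ such that $\int P\,\Pi\nu\,d\mu=\int P\,d\nu$ for all $P\in\cS$. We write $\Pi_j$ when $\cS=\cS_j$.

\begin{lemma}\label{lem:w}
Assume $(H_3)$ and $n\ge n_0$. For each fold there is an event $\Omega$, depending only on its design points, with $\P(\Omega^c)\le\exp(-\log^{5/4}n)$ and the following property. On $\Omega$, for all $j,j'\in\cJ$ with $|j'|\le|j|$, every finite signed measure $\nu$ on $V$ is represented on $\cS_j+\cS_{j'}$ by a vector $w$ such that
\[
|w|_1\le\Lambda|\nu|,\qquad|w|_2^2\le\frac{8\|\Pi\nu\|_{2,\mu}^2}{n\delta|V|}\le\frac{16D|\nu|^2}{N_j}.
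\]
\end{lemma}

\begin{lemma}\label{lem:scalar}
Assume $(H_1)$, $(H_3)$ and $n\ge n_0$. There is a constant $C_*$, depending only on $r,\gamma$ and $d_1$, such that for each fold and each deterministic $v\in\L_2(\R^{d_2})$,
\[
\P\big(\Omega\cap\{|\hat\theta(v)-\langle f_x,v\rangle|>C_*\Delta_n(f)\|v\|\}\big)\le2n^2e^{-z}.
\]
\end{lemma}

\begin{lemma}\label{lem:bias}
Let $f\in\cF(\alpha,L,S)$ and $\e>0$.
\begin{enumerate}
\item If $h\in\cH_0$ and $L_ih_i^{\alpha_i}\le\e$ for all $i\le d$, then $b_h^2\le C\min(S\e^2,\e)$.
\item If $L_i(2\varrho2^{-j_i})^{\alpha_i}\le\e$ for all $i\le d_1$, then $E_j(f)^2\le C\min(S\e^2,\e)$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of the oracle inequalities}
\subsubsection{Proof of Theorem~\ref{thm:general}}
Put $\Delta'=C_*\Delta_n(f)$. The procedure evaluates $\hat\theta^2$ and $\hat\theta^4$ in at most $4M^2$ directions in total, each independent of the fold used. Let $\mathcal E$ be the event on which every one of these evaluations, in a direction $v$, has error at most $\Delta'\|v\|$. By Lemmas~\ref{lem:w} and \ref{lem:scalar}, $\P(\mathcal E^c)\le2n^{-q}$.

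The final projection does not increase the loss, and it makes the loss at most $2\sqrt F$. Hence $\mathcal E^c$ contributes at most $4\sqrt F/n\le4\Delta_n(f)$ to either risk. It remains to bound the loss of $\bar g_{\hat m}$ on $\mathcal E$.

\medskip\noindent\emph{The references.}
On $\mathcal E$, the score of $g^1_m$ in the definition of $c^+$ is at most $\|g_m^1-f_x\|+\Delta'$. So is the score of $c^+$. Taking $u$ proportional to $c^+-g_m^1$ gives $\|c^+-g_m^1\|\le2\|g_m^1-f_x\|+2\Delta'$. The same argument applies to $c^-$. Thus, for every $m$,
\begin{equation}\label{ref}
\tilde\ell:=\|c^+-f_x\|+\|c^--f_x\|\le3\|g_m^1-f_x\|+3\|g_m^3-f_x\|+4\Delta' .
\end{equation}

\medskip\noindent\emph{The criterion.}
Let $\ell_m=\|\bar g_m-f_x\|$ and $Z_m^2=\ell_m^2+\pen(m)$. Replacing each $\hat\theta^k(v)$ by $\langle f_x,v\rangle$ in $\mathrm{crit}(m)$ gives
\[
Z_m^2-\|f_x\|^2+\langle f_x,c^++c^-\rangle .
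\]
On $\mathcal E$, the error of this replacement is at most $\Delta'e_m$, where $e_m=\|g_m^+-c^+\|+\|g_m^--c^-\|$.

Put $s_m=\|\bar g_m-c^+\|+\|\bar g_m-c^-\|$, so that $s_m\le2\ell_m+\tilde\ell$. The definition of the penalty gives $\|g_m^+-g_m^-\|\le3(\sqrt{\pen(m)}+s_m)$. Therefore
\[
e_m\le\|g_m^+-g_m^-\|+s_m\le3\sqrt{\pen(m)}+8\ell_m+4\tilde\ell\le9Z_m+4\tilde\ell .
\]
Since $\mathrm{crit}(\hat m)\le\mathrm{crit}(m)$, we get $Z_{\hat m}^2\le Z_m^2+\Delta'(9Z_m+9Z_{\hat m}+8\tilde\ell)$. Completing squares, we obtain on $\mathcal E$, for every $m$,
\begin{equation}\label{key}
\ell_{\hat m}\le Z_{\hat m}\le\tfrac92\Delta'+\Big[\big(Z_m+\tfrac92\Delta'\big)^2+8\Delta'\tilde\ell\Big]^{1/2}.
\end{equation}
Both $Z_m\le2\max_k\|g_m^k-f_x\|$ and \eqref{ref} hold, so \eqref{key} implies \eqref{genq}.

\medskip\noindent\emph{The penalty.}
Fix $m$ and put $W^\pm=g_m^\pm-\E g_m^1$. We have $\bar g_m-c^+=y+W^-/2$, where $y$ depends only on folds $1$ and $2$. Let $u^+=y/\|y\|$, with $u^+=0$ if $y=0$. Keeping only the component orthogonal to $y$ gives
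\[
\|\bar g_m-c^+\|^2\ge\tfrac14\big(\|W^-\|^2-\langle W^-,u^+\rangle^2\big).
\]
The symmetric inequality holds for $c^-$, with a vector $u^-$ depending only on folds $3$ and $4$. Since $\|g_m^+-g_m^-\|^2\le2\|W^+\|^2+2\|W^-\|^2$, it follows that
\[
\pen(m)\le\tfrac14\big(\langle W^-,u^+\rangle^2+\langle W^+,u^-\rangle^2\big).
\]
By independence, each square on the right has expectation at most $\tau_m^2/2$. Hence $\E\,\pen(m)\le\tau_m^2/4$.

\medskip\noindent\emph{Conclusion.}
Let $B=R_x(\bar g_m,2)+\tau_m/2$, so that $\E Z_m^2\le B^2$. The estimators $g_m^1$ and $\bar g_m$ have the same bias, and their variances are in the ratio $4$. Hence $R_x(g_m^1,2)\le2B$, and \eqref{ref} gives $\E[\tilde\ell\,\mathbf 1_{\mathcal E}]\le12B+4\Delta'$. Taking $\L_2(\P)$ norms in \eqref{key},
\[
\big(\E[\ell_{\hat m}^2\mathbf 1_{\mathcal E}]\big)^{1/2}\le\tfrac92\Delta'+\Big[\big(B+\tfrac92\Delta'\big)^2+96\Delta'B+32\Delta'^2\Big]^{1/2}\le B+57\Delta' .
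\]
This proves \eqref{gen2}.\qed

\subsubsection{Proof of Theorem~\ref{thm:main}}
The condition on $z$ implies that of Theorem~\ref{thm:general}. Fix $h\in\cH_n$, let $j\in\cJ$ attain the minimum defining $\Delta=\Delta_n(f)$, and let $m=(h,j)$. We first study the weights $w$ of $g_m$ on one fold.

\medskip\noindent\emph{The weights.}
Let $w_i^0=4\kappa_h(X_i)/(n\fx(X_i))$ be the ideal weights. They satisfy
\[
\E|w^0|_1=A,\qquad\E|w^0|_2^2=4v_h/\|k_h\|^2,\qquad|w_i^0|\le C/\log^2n .
\]
By Bernstein's inequality, $|w^0|_1\le2A$ with probability at least $1-\exp(-c\log^2n)$. Let $\Omega'$ be the intersection of this event with $\Omega$. Its complement has probability smaller than any power of $1/n$. We always have $|w|_2\le|w|_1\le C$ and $\|k_h\|\le Cn^{d_2/2}$. So $\Omega'^c$ contributes at most $C\sqrt F/n\le C\Delta$ to each moment norm below.

On $\Omega'$, apply Lemma~\ref{lem:w} with $j'=j$ to the measure $\kappa_h\,dt$. It provides a feasible vector. Moreover $\|\Pi_j(\kappa_h\,dt)\|_{2,\mu}^2\le|V|\int\kappa_h^2$. By the minimality of $|w|_2$,
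\begin{equation}\label{w1}
|w|_2^2\le C\min\Big(\frac1{N_j},\frac1{n\delta h_X}\Big)\quad\text{on }\Omega'.
\end{equation}

Next apply the lemma to $\nu=\kappa_h\,dt-\sum_iw_i^0\iota_{X_i}$, and call the resulting vector $w^1$. On $\Omega'$, the vector $w^0+w^1$ represents $\kappa_h\,dt$ on $\cS_j$, and $|w^0+w^1|_1\le2A+3\Lambda A\le5\Lambda A$. So it is feasible, and
\[
|w|_2\le|w^0|_2+\Big(\frac{8\|\Pi_j\nu\|_{2,\mu}^2}{n\delta|V|}\Big)^{1/2}\quad\text{on }\Omega'.
\]
Each $\int\phi_b\,d\nu$ is a centered sum of independent terms. Hence \eqref{lev} gives $\E\|\Pi_j\nu\|_{2,\mu}^2\le D2^{|j|}\E|w^0|_2^2$. It follows that
\begin{equation}\label{w2}
\tfrac12\|k_h\|\big(\E|w|_2^2\big)^{1/2}\le\sqrt{v_h}\Big(1+\sqrt{8D/N_j}\Big)+C\Delta .
\end{equation}

\medskip\noindent\emph{The candidate.}
Write $g_m=f^h+\beta+W$, where $W$ is centered given the design and
\[
\beta=k_h*\Big(\sum_iw_if_{X_i}-\int\kappa_h(t)f_t\,dt\Big).
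\]
On $\Omega'$, we may subtract from $f_t$ any $P_t$ appearing in the definition of $E_j(f)$ without changing $\beta$. Thus $\|\beta\|\le CE_j(f)$ on $\Omega'$, while $\|\beta\|\le C\sqrt F$ always. Therefore
\begin{equation}\label{beta}
(\E\|\beta\|^q)^{1/q}\le C\Delta .
\end{equation}

Given the design, $W$ is a sum of independent centered terms of norms at most $2|w_i|\|k_h\|$. For a unit vector $u$, its conditional moments satisfy
\begin{gather}
\E[\|W\|^2\mid X]\le|w|_2^2\|k_h\|^2,\qquad\E[\langle W,u\rangle^2\mid X]\le CF|w|_2^2,\label{mom2}\\
\E[\|W\|^q\mid X]\le C|w|_2^q\|k_h\|^q .\label{momq}
\end{gather}
The second bound in \eqref{mom2} follows from $(H_1)$ and Young's inequality. The bound \eqref{momq} follows from the first one and the bounded differences inequality.

By \eqref{w1}, \eqref{beta} and \eqref{momq},
\[
R_x(g_m^1,q)\le b_h+C(n\delta h_Xh_Y)^{-1/2}+C\Delta .
\]
Together with \eqref{genq}, this proves \eqref{mainq}. By \eqref{w1}, \eqref{beta} and \eqref{mom2}, we also have $\tau_m\le C\Delta$.

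\medskip\noindent\emph{The exact constant.}
The four copies of $W$ are independent and centered. Averaging over the folds and using \eqref{w2}, \eqref{beta} and \eqref{mom2}, we get
\[
R_x(\bar g_m,2)\le\big(b_h^2+\tfrac14\E\|W\|^2\big)^{1/2}+C\Delta\le(b_h^2+v_h)^{1/2}+C\sqrt{v_h/N_j}+C\Delta .
\]
If $v_h\le4F$, then $\sqrt{v_h/N_j}\le2\Delta$, and \eqref{gen2} gives
\[
R_x(\hat f,2)\le(b_h^2+v_h)^{1/2}+C\Delta .
\]
If $v_h>4F$, this inequality is trivial, because the loss is at most $2\sqrt F$. Finally, $\|f^h\|\le\|K\|_1\sqrt F$. So \eqref{bench} gives $(b_h^2+v_h)^{1/2}\le R_x(\hat f_h,2)+C\Delta$, which proves \eqref{main2}.\qed

\subsubsection{Proof of Corollary~\ref{cor}}
Choose $j$ so that the $i$th side of its cells is between one half and one times $(\rho_n/L_i)^{1/\alpha_i}$. Then $N_j\asymp\rho_n^{-2}\log n$. Since $\gamma\le a$, we have $2^{\gamma|j|}=O(1/\rho_n)$, so $j\in\cJ$ for large $n$. Lemma~\ref{lem:bias} gives $\Delta_n(f)\le C(\sqrt S+\sqrt F)\rho_n$, and \eqref{main2} concludes.\qed

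\subsubsection{Proof of Theorem~\ref{thm:low}}
We construct two close alternatives such that, under each, some large bandwidth has no bias in the covariate directions.

Fix a bandwidth for the covariate whose coordinates are reciprocals of integers and at most $\varrho$. Call the corresponding kernel $\kappa$. Fix a second such bandwidth, with kernel $\kappa'$, so small that $\kappa$ is not almost everywhere zero outside the closed box $Q$ centered at $x$ that carries $\kappa'$. Choose $\omega\in C_c^\infty(\R^{d_1})$ vanishing on $Q$, with $\int\kappa\omega=1$.

Let $\chi$ be a $C^\infty$ function supported in $[-1,1]^{d_1}$, with $0\le\chi\le1=\chi(0)$. Let $\chi_n(t)=\chi\big(((t_i-x_i)/h_i^*)_i\big)$, where $h_i^*=(\rho_n/L_i)^{1/\alpha_i}$. Let $\zeta$ be a $C^\infty$ function with $\int\zeta=0$ and $\|\zeta\|=1$, supported where $\varphi_S\ge1/S$. For a small constant $c_1$, define
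\begin{align*}
f^{(0)}(t,y)&=\varphi_S(y)+c_1\rho_n\Big(1-\int\kappa\chi_n\Big)\omega(t)\zeta(y),\\
f^{(1)}(t,y)&=f^{(0)}(t,y)+c_1\rho_n\chi_n(t)\zeta(y).
\end{align*}
For small $c_1$ and large $n$, both belong to $\cF(\alpha,L,S)$ and are at least $1/(2S)$ on the support of $\zeta$. Property 2 is clear.

By construction,
\[
\int\kappa'(t)f^{(0)}_t\,dt=\varphi_S=f^{(0)}_x,\qquad\int\kappa(t)f^{(1)}_t\,dt=\varphi_S+c_1\rho_n\zeta=f^{(1)}_x .
\]
Use $\kappa'$ under $f^{(0)}$ and $\kappa$ under $f^{(1)}$, with all response bandwidths of order $s=n^{-1/(2r+2+d_2)}$. Then $b_h=O(s^{r+1})$ and $v_h=O(1/(ns^{d_2}))$. This proves property 1.

For property 3 we use a change of measure, as in \cite{BL}. Let $\P_0$ and $\P_1$ be the two laws of the sample, and put $\eta=b-a/(2a+1)$. Since $n\delta\rho_n^2\prod_ih_i^*=\log n$,
\[
\E_0\Big(\frac{d\P_1}{d\P_0}\Big)^2\le\Big(1+4S\delta c_1^2\rho_n^2\int\chi_n^2\Big)^n\le\exp\big(2^{d_1+2}Sc_1^2\log n\big)\le n^\eta
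\]
for small $c_1$. Suppose that $R_x(T,2)<n^{-b}$ under $f^{(0)}$, and let $\mathcal A=\{\|T-f_x^{(0)}\|\ge c_1\rho_n/2\}$. For large $n$, Markov's inequality gives $\P_0(\mathcal A)\le n^{-2\eta}$. The Cauchy--Schwarz inequality then gives $\P_1(\mathcal A)\le n^{-\eta/2}$. Outside $\mathcal A$ we have $\|T-f_x^{(1)}\|\ge c_1\rho_n/2$. So the risk under $f^{(1)}$ is at least $c_1\rho_n/4$.\qed

\subsection{Proofs of the rates}
Let $\e$ be the solution of
\[
\min(S\e^2,\e)=\frac{L_*}{n\delta\,\e^{1/\bar\alpha}} .
\]
The common value of the two sides is $\psi_n^2$. Uniformly in $S\ge1$, $\e$ lies between two negative powers of $n$. The numbers $h_i^*=(\e/L_i)^{1/\alpha_i}$ satisfy
\begin{equation}\label{balance}
n\delta\,h_X^*h_Y^*\,\psi_n^2=1 .
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:minimaxlow}}
Let $S'=\min(S,1/\e)$, so that $\psi_n^2=S'\e^2$ and $S'\ge S_0$ for large $n$. We have $\varphi_{S'}\ge1/S'$ on a cube of volume $2^{-d_2}S'$. This cube contains $I\ge cS'/h_Y^*$ disjoint boxes with sides $(h_i^*)_{i>d_1}$.

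Fix $\zeta\in C_c^\infty((0,1)^{d_2})$ with $\int\zeta=0$ and $\|\zeta\|=1$. Let $\zeta_l$ be $\zeta$ composed with the affine map of the $l$th box onto the unit cube. Define $\chi_n$ as in the previous proof, with the present $h_i^*$. For $\sigma\in\{0,1\}^I$, set
\[
f^\sigma(t,y)=\varphi_{S'}(y)+c_1\e\,\chi_n(t)\sum_{l\le I}\sigma_l\zeta_l(y).
\]
Since $\e\le1/S'$, for small $c_1$ these functions belong to $\cF(\alpha,L,S)$ and are at least $1/(2S')$ on the boxes.

If $\sigma$ and $\sigma'$ differ in one coordinate, the Kullback divergence between the laws of the sample is at most
\[
2^{d_1+2}c_1^2\,n\delta h_X^*h_Y^*S'\e^2=2^{d_1+2}c_1^2,
\]
by \eqref{balance}. Take $c_1$ small enough that this is at most $1/2$. Assouad's lemma \cite[Theorem~2.12]{Tsy} then shows that any estimator of $\sigma$ has maximal expected Hamming error at least $cI$. Writing $H$ for the Hamming distance,
\[
\|f_x^\sigma-f_x^{\sigma'}\|=c_1\e\sqrt{h_Y^*H(\sigma,\sigma')}\ge c_1\e\sqrt{h_Y^*/I}\;H(\sigma,\sigma').
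\]
Apply this to the $\sigma'$ for which $f_x^{\sigma'}$ is closest to $T$. It gives $\max_\sigma\E\|T-f_x^\sigma\|\ge c\e\sqrt{h_Y^*I}\ge c\psi_n$.\qed

\subsubsection{Proof of Theorem~\ref{thm:rate}}
Choose $h_i\in[h_i^*/2,h_i^*]$ with $1/h_i$ an integer. Choose $j$ so that the $i$th side of its cells lies in the same interval. By \eqref{balance},
\[
N_j\asymp n\delta h_X\asymp\frac1{\psi_n^2h_Y^*}\ge\frac1{\e h_Y^*},
\]
and $1/h_Y^*$ exceeds a positive power of $n$. Moreover $2^{\gamma|j|}=O(\e^{-\gamma/a})=O(1/\e)$, and $h_Xh_Y\ge1/n$ for large $n$. Hence $j\in\cJ$ and $h\in\cH_n$ for large $n$, and $Fz/N_j=o(\psi_n^2)$.

Lemma~\ref{lem:bias} gives $b_h+E_j(f)\le C\psi_n$, and \eqref{balance} gives $(n\delta h_Xh_Y)^{-1/2}\le C\psi_n$. The result follows from \eqref{mainq}.\qed

\appendix
\section{Proofs of technical results}
\subsection{Proof of Lemma~\ref{lem:w}}
The main point is the bound on $|w|_1$. We obtain it by inverting a Gram operator that is close to the identity in $\L_2$ and bounded in $\L_1$.

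\medskip\noindent\emph{Projections.}
The reproducing kernel of $\cS_j$ vanishes unless its two arguments lie in the same cell, and it is bounded by $D2^{|j|}$. Hence $\|\Pi_j\nu\|_{1,\mu}\le D|\nu|$. For $P\in\cS_j$ and any cell $Q$, it also follows that
\begin{equation}\label{cell}
\sup_Q|P|\le\frac D{\mu(Q)}\int_Q|P|\,d\mu .
\end{equation}
We identify a function $P$ with the measure $P\mu$. The operators $\Pi_j$ are tensor products of nested one-dimensional projections, so $\Pi_j\Pi_{j'}=\Pi_{j\wedge j'}$. For $\cS=\cS_j+\cS_{j'}$ this gives $\Pi=\Pi_j+\Pi_{j'}-\Pi_{j\wedge j'}$. If $|j'|\le|j|$, we deduce
\begin{equation}\label{proj}
\|\Pi\nu\|_{1,\mu}\le3D|\nu|,\qquad\|\Pi\nu\|_{2,\mu}^2\le2D2^{|j|}|\nu|^2 .
\end{equation}
The second bound follows from \eqref{lev} for Dirac masses, and then from convexity.

\medskip\noindent\emph{A uniform subsample.}
Let $p=\delta|V|$. By $(H_3)$, on an enlarged probability space we can attach to each $X_i$ a Bernoulli label $\xi_i$ of mean $p$, such that $X_i$ has law $\mu$ given $\xi_i=1$. Define
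\[
\mu_n=\frac4{np}\sum_i\xi_i\iota_{X_i},\qquad GP=\Pi(P\mu_n)\quad(P\in\cS).
\]
The operator $G$ has mean $\mathrm{Id}$. It is a sum of independent positive operators, each of norm at most $8D/N_j$ by \eqref{proj}.

The matrix Chernoff inequality \cite[Theorem~1.1]{Tro} states that such a sum, in dimension $s$ and with terms of norm at most $R$, satisfies
\[
\P(\|G-\mathrm{Id}\|>\vartheta)\le2s\exp(-\vartheta^2/(3R))\qquad(0<\vartheta\le1).
\]
Take $\vartheta=N_j^{-1/4}$, so that $\vartheta^2/(3R)\ge(\log n)^{3/2}/(24D)$. There are at most $n^2$ pairs, and $s\le Cn$. Hence, with probability at least $1-\exp(-\log^{5/4}n)$, all pairs satisfy
\begin{equation}\label{gram}
\|G-\mathrm{Id}\|_{\L_2(\mu)\to\L_2(\mu)}\le N_j^{-1/4}\le\min\big(\tfrac12,\,2^{-\gamma|j|/4}\big).
\end{equation}
Let $\Omega$ be the set of designs for which some labelling satisfies \eqref{gram} for all pairs. On $\Omega$, fix such a labelling.

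\medskip\noindent\emph{The bound in $\L_1$.}
Applying \eqref{gram} to the pairs $(j,j)$ and $(j',j')$ gives $\mu_n(Q)\le2\mu(Q)$ for every cell of either partition. With \eqref{cell}, we get $\int|P|\,d\mu_n\le2D\|P\|_{1,\mu}$ for $P\in\cS_j\cup\cS_{j'}$. Any $P\in\cS$ equals $\Pi_jP+\Pi_{j'}P-\Pi_{j\wedge j'}P$, so
\begin{equation}\label{l1}
\int|P|\,d\mu_n\le6D^2\|P\|_{1,\mu}\qquad(P\in\cS).
\end{equation}
By \eqref{proj}, the operator $\mathrm{Id}-G$ therefore has norm at most $B=19D^3$ on $(\cS,\|\cdot\|_{1,\mu})$.

Let $P^*=G^{-1}\Pi\nu=\sum_{s\ge0}(\mathrm{Id}-G)^s\Pi\nu$, and let $s_0=\lceil2/\gamma\rceil$. We bound the first $s_0$ terms in $\L_1(\mu)$ and the others in $\L_2(\mu)$. By \eqref{proj} and \eqref{gram},
\[
\|P^*\|_{1,\mu}\le\Big(3D\sum_{s<s_0}B^s+2\cdot2^{-\gamma|j|s_0/4}\sqrt{2D2^{|j|}}\Big)|\nu|\le B^{s_0}|\nu| .
\]

Set $w_i=4\xi_iP^*(X_i)/(np)$. Since $GP^*=\Pi\nu$, the vector $w$ represents $\nu$ on $\cS$. By \eqref{l1}, $|w|_1\le6D^2B^{s_0}|\nu|\le\Lambda|\nu|$. Finally,
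\[
|w|_2^2=\frac4{np}\int(P^*)^2d\mu_n=\frac4{np}\int(G^{-1}\Pi\nu)\,\Pi\nu\,d\mu\le\frac{8\|\Pi\nu\|_{2,\mu}^2}{np},
\]
and \eqref{proj} gives the last inequality of the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:scalar}}
We may assume that $v=u$ is a unit vector. Condition on a design in $\Omega$, and put $\theta^*=\langle f_x,u\rangle$.

Fix a pair of kept indices, with weights $w$ and truncation level $\lambda$, and let $s^2=F|w|_2^2$. By $(H_1)$, $\sum_i\E[w_i^2u(Y_i)^2]\le s^2$. Since $\{|t|-\lambda\}_+\le t^2/(4\lambda)$, truncation changes the mean of the sum by at most $s^2/(4\lambda)=s\sqrt z/4$. By Bernstein's inequality, the truncated sum is within $s\sqrt{2z}+2\lambda z/3$ of its mean with probability at least $1-2e^{-z}$. Here $\lambda z=s\sqrt z$. Hence, with probability at least $1-2n^2e^{-z}$, all kept pairs satisfy
\[
\Big|T_{jj'}-\sum_iw_i^{jj'}\langle f_{X_i},u\rangle\Big|\le3\sqrt{Fz}\,|w^{jj'}|_2\le\sigma_j+\sigma_{j'} .
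\]

Now let $j\in\cJ$ attain the minimum defining $\Delta_n(f)$. The set $\cJ$ contains every $j'$ with $|j'|\le|j|$. So Lemma~\ref{lem:w} gives $\sigma_j\le12\sqrt{DFz/N_j}$, and in particular $j$ is kept.

The function $t\mapsto\langle f_t,u\rangle$ is at uniform distance at most $E_j(f)$ from $\cS_j$, and $w^{jj'}$ represents $\iota_x$ on $\cS_j$. With $\beta=(1+\Lambda)E_j(f)$, it follows that
\[
|T_{jj'}-\theta^*|\le\beta+\sigma_j+\sigma_{j'}\qquad\text{for every kept }j'.
\]
Therefore $\Gamma(\hat\jmath,\hat\theta)\le\Gamma(j,\theta^*)\le\beta+2\sigma_j$. Using $T_{\hat\jmath j}=T_{j\hat\jmath}$, we obtain
\begin{align*}
|\hat\theta-\theta^*|&\le|\hat\theta-T_{\hat\jmath j}|+|T_{j\hat\jmath}-\theta^*|\\
&\le\big(\Gamma(\hat\jmath,\hat\theta)-\sigma_{\hat\jmath}+\sigma_j\big)+\big(\beta+\sigma_j+\sigma_{\hat\jmath}\big)\le2\beta+4\sigma_j .
\end{align*}
This is at most $C_*\Delta_n(f)$.\qed

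\subsection{Proof of Lemma~\ref{lem:bias}}
Convolution with $K_h$ is a composition of $d$ one-dimensional convolutions. Each has bounded norm on $\L_\infty$ and reproduces polynomials of degree $r$. By Taylor's formula, the $i$th one changes $f$ by at most $CL_ih_i^{\alpha_i}$. A telescoping sum gives $\sup_y|f^h-f_x|\le C\e$.

The function $f^h-f_x$ also has $\L_1$ norm at most $1+\|K\|_1$, and its support has volume at most $3^{d_2}S$. These two facts give $b_h^2\le C\e$ and $b_h^2\le CS\e^2$ respectively.

For $E_j(f)$, let $P_t$ be the tensor Lagrange interpolant of $t\mapsto f_t$ on each cell, at $r+1$ equally spaced nodes in each direction. The same telescoping argument gives $\sup_y|f_t-P_t|\le C\e$ for $t\in V$. Moreover, $P_t$ is a combination of $(r+1)^{d_1}$ densities $f_{t'}$ with bounded coefficients. So $f_t-P_t$ has $\L_1$ norm at most $C$ and support of volume at most $S$, and we conclude as before.\qed

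\end{document}
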